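\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\paragraph}[1]{\vskip.4\baselineskip\noindent$\rhd$ \textit{#1}$\;$}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\dF}{\dot F}
\newcommand{\dT}{\dot T}
\newcommand{\dto}{\mathrel{\dot\to}}
\newcommand{\clat}{\mathbf{CLat}_{\sqcap}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Lifting Distributive Laws One Test at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operation on coalgebras respects a notion of bisimulation as soon as
its distributive law lifts to the fibration in which the bisimulations
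live. Kori, Watanabe, Rot and Katsumata gave a sufficient condition for
such a lifting when both functors are lifted by the codensity
construction. Their proof passes through an auxiliary fibration, an
adjunction and a 2-functor.

In this paper, we prove their theorem in full generality without these
constructions. A map into a codensity lifting can be checked against one
test at a time, and for each relevant test the check is one naturality
square. The argument also shows that one of their two hypotheses can be
weakened to a necessary and sufficient condition. In addition, a
four-point example shows that the other hypothesis fails for products of
probability distributions, a case they left open.
\end{abstract}

\section{Introduction}

If two components of a system behave alike, one expects to be able to
exchange them without much effect on the whole. In coalgebra, the type of
the components is a functor $F$, and a way of combining them is a functor
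$T$ with a distributive law $\lambda$~\cite{TP97}. The meaning of
``alike'' is fixed by a lifting of $F$ along a fibration~\cite{HJ98}, and
the expectation is met when $\lambda$ lifts as well~\cite{BPPR17}.

Kori, Watanabe, Rot and Katsumata~\cite{KWRK24} study this problem for
\emph{codensity liftings}, which cover bisimilarity, similarity and
behavioral metrics. Their main result, Theorem~6.2, says that $\lambda$
lifts if the modalities for $F$ and $T$ commute and an approximation
property holds. To prove it, they factor each lifting through a fibration
of sets of predicates, make the middle factor into a 2-functor, and use
the counit of an adjunction to bring two middle factors together.

Our starting point is that these sets of predicates never have to be
treated as objects. Call a morphism into a truth-value object a
\emph{test}. The approximation property lists the tests against which
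$\lambda$ has to be checked. Precomposing any one of them with $\lambda$
gives, by naturality and commutation, one of the tests that define the
domain of $\lambda$. This is the entire proof.

The paper contributes
\begin{itemize}
\item a direct proof of \cite[Theorem~6.2]{KWRK24}, with the same
  hypotheses and conclusion, from the definition of the liftings alone
  (Section~\ref{sec:suff});
\item an exact criterion for liftability under the approximation property
  (Section~\ref{sec:exact}), and an operation on automata that meets it
  although the modalities do not commute (Section~\ref{sec:aut});
\item a negative answer to the question on probabilistic systems in
  \cite[Section~7.3]{KWRK24} (Section~\ref{sec:prob}).
\end{itemize}
The first item depends only on the definitions in
Sections~\ref{sec:prelim} and~\ref{sec:overview}. Its proof does not use
the other two.

\paragraph{Related work}
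The theorem and its setting are due to Kori et al.~\cite{KWRK24}, and
theirs is the only proof we know at this level of generality. It builds on
the decomposition of Beohar et al.~\cite{BGK24} and on the approximating
families of Komorida et al.~\cite{KKKRH21}. Codensity liftings come
from~\cite{KSU18,SKDH21}.

The ingredients of our proof are familiar. Checking a morphism against a
family of maps is the defining property of an initial
source~\cite{AHS90}. Moving a modality across a natural transformation is
the idea behind the lifting theorem of Baldan et al.\ for Kantorovich
liftings on pseudometric spaces~\cite[Theorem~8.1]{BBKK18}. The same
naturality calculation underlies the action on 2-cells of the 2-functor
in~\cite{KWRK24}. What we show is that nothing needs to be built around
this calculation.

D'Angelo et al.~\cite{DGK24} lift distributive laws to quantale-valued
relations when one functor is polynomial with finite coproducts. They rely
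on compositionality results for Kantorovich liftings, and they show that
compositionality can fail for combinations of the powerset and
distribution functors. Our counterexample is of the same kind. The
reduction to truth-value objects in Section~\ref{sec:exact} is in the
spirit of the treatment of algebraic operations in~\cite{KSU18}.

\section{Preliminaries}\label{sec:prelim}

We fix an arity $N$ and write $\vec x$ for a tuple $(x_1,\dots,x_N)$.
Unary functors act on tuples componentwise.

\subsection{$\clat$-fibrations}

A \emph{$\clat$-fibration} is a fibration $p\colon\EE\to\BB$ whose fibers
are complete lattices and whose reindexing maps $f^*$ preserve all meets.
Such a $p$ is faithful. For $f\colon pP\to pQ$ we write $f\colon P\dto Q$
if $f$ underlies a morphism $P\to Q$, which happens exactly when
$P\sqsubseteq f^*Q$. For any $f\colon pP\to Y$ and any family
$g_j\colon Y\to pQ_j$ we have
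$f^*\bigsqcap_j g_j^*Q_j=\bigsqcap_j(g_j\circ f)^*Q_j$, and so
\begin{equation}\label{eq:init}
  f\colon P\dto\textstyle\bigsqcap_j g_j^*Q_j
  \quad\iff\quad
  g_j\circ f\colon P\dto Q_j\ \text{ for all } j.
\end{equation}

\subsection{Codensity Liftings}

Fix a $\clat$-fibration $p\colon\EE\to\BB$, a set $A$, and for each
$a\in A$ a truth-value object $\bO_a\in\EE$ above $\Omega_a\in\BB$. An
\emph{$a$-test} of $P\in\EE$ is a map $k\colon P\dto\bO_a$. An $a$-test of
a tuple $\vec P$ is a tuple $\vec k$ in which each $k_i$ is an $a$-test of
$P_i$. We write $\vec\Omega_a$ and $\vec\bO_a$ for constant tuples.

Let $F\colon\BB\to\BB$ and $T\colon\BB^N\to\BB$ be functors, with
\emph{modalities} $\tau_a\colon F\Omega_a\to\Omega_a$ and
$\sigma_a\colon T\vec\Omega_a\to\Omega_a$ for $a\in A$. Their
\emph{codensity liftings} are
\[
  \dF P=\bigsqcap_{a,\,k}(\tau_a\circ Fk)^*\bO_a,
  \qquad
  \dT\vec P=\bigsqcap_{a,\,\vec k}(\sigma_a\circ T\vec k)^*\bO_a,
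\]
where $a$ ranges over $A$, and $k$ and $\vec k$ range over the $a$-tests
of $P$ and $\vec P$. In~\cite{KWRK24} these are written $[F,\tau]^{\bO}$
and $[T,\sigma]^{\bO}$. A meet lies below each of its terms, so modalities
turn tests into tests:
\begin{align}
  k \text{ is an $a$-test of } P
    &\implies \tau_a\circ Fk \text{ is an $a$-test of } \dF P,
    \label{eq:testF}\\
  \vec k \text{ is an $a$-test of } \vec P
    &\implies \sigma_a\circ T\vec k \text{ is an $a$-test of } \dT\vec P.
    \label{eq:testT}
\end{align}
Both liftings are functors. Indeed, if $f\colon P\dto Q$ and $k$ is an
$a$-test of $Q$, then $\tau_a\circ Fk\circ Ff$ is an $a$-test of $\dF P$
by~\eqref{eq:testF}, so $Ff\colon\dF P\dto\dF Q$ by~\eqref{eq:init}. The
same reasoning applies to $\dT$.

\section{Overview}\label{sec:overview}

A \emph{one-step composition operation} consists of $T$ and a natural
transformation $\lambda_{\vec X}\colon TF\vec X\to FT\vec X$. It combines
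coalgebras $c_i\colon X_i\to FX_i$ into the coalgebra
$\lambda_{\vec X}\circ T\vec c$ on $T\vec X$. A \emph{bisimulation} on
$c\colon X\to FX$ is an object $P$ above $X$ with $c\colon P\dto\dF P$.
The greatest one is \emph{bisimilarity}.

\begin{definition}
We say that \emph{$\sigma$ lifts $\lambda$} if
$\lambda_{\vec X}\colon\dT\dF\vec P\dto\dF\dT\vec P$ for every
$\vec P\in\EE^N$, where $\vec X=p\vec P$.
\end{definition}

As $p$ is faithful, the lifted components then form a natural
transformation above $\lambda$, so this is liftability in the sense
of~\cite{KWRK24}. It makes $\dT$ an operation on bisimulations, which
motivates the following question.

\begin{question}
\begin{mdframed}
What must be checked about $\tau$ and $\sigma$ to know that $\sigma$ lifts
$\lambda$?
\end{mdframed}
\end{question}

By~\eqref{eq:init}, we must check $\lambda$ against $\tau_a\circ Fh$ for
every $a$-test $h$ of $\dT\vec P$. An arbitrary $h$ gives no information
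about the components $P_i$. The answer of Kori et al.\ has two parts, and
each has a plain reading in these terms. One says that tests of the form
$h=\sigma_a\circ T\vec k$ are enough. The other says that, for these,
$\lambda$ merely swaps the two modalities.

\section{Lifting One-Step Composition Operations}

\subsection{Sufficient Condition for Liftability}\label{sec:suff}

\begin{theorem}[Kori, Watanabe, Rot and Katsumata]\label{thm:main}
Suppose that the following two conditions hold.
\begin{enumerate}
\item[\textup{(C)}] \textup{Commutation.} For every $a\in A$,
  \[
    \tau_a\circ F\sigma_a\circ\lambda_{\vec\Omega_a}
    =\sigma_a\circ T(\tau_a,\dots,\tau_a).
  \]
\item[\textup{(A)}] \textup{Approximation.} For every $\vec P\in\EE^N$,
  with $\vec k$ ranging over its $a$-tests,
  \[
    \dF\dT\vec P=\bigsqcap_{a,\,\vec k}
      \bigl(\tau_a\circ F(\sigma_a\circ T\vec k)\bigr)^*\bO_a .
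  \]
\end{enumerate}
Then $\sigma$ lifts $\lambda$.
\end{theorem}

\begin{proof}
Let $\vec P$ lie above $\vec X$, let $a\in A$, and let $\vec k$ be an
$a$-test of $\vec P$. By (A) and~\eqref{eq:init}, it suffices to show that
the following map is an $a$-test of $\dT\dF\vec P$:
\begin{align*}
  \tau_a\circ F(\sigma_a\circ T\vec k)\circ\lambda_{\vec X}
  &=\tau_a\circ F\sigma_a\circ\lambda_{\vec\Omega_a}\circ TF\vec k
    &&\text{by naturality}\\
  &=\sigma_a\circ T(\tau_a\circ Fk_1,\dots,\tau_a\circ Fk_N)
    &&\text{by (C).}
\end{align*}
Each $\tau_a\circ Fk_i$ is an $a$-test of $\dF P_i$ by~\eqref{eq:testF},
so the last line is an $a$-test of $\dT\dF\vec P$ by~\eqref{eq:testT}.
\end{proof}

\begin{corollary}\label{cor:bisim}
Assume \textup{(C)} and \textup{(A)}. If each $P_i$ is a bisimulation on
$c_i$, then $\dT\vec P$ is a bisimulation on
$\lambda_{\vec X}\circ T\vec c$. In particular, $\dT$ applied to the
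bisimilarities of the components lies below the bisimilarity of the
composite.
\end{corollary}

\begin{proof}
Compose $T\vec c\colon\dT\vec P\dto\dT\dF\vec P$ with
$\lambda_{\vec X}\colon\dT\dF\vec P\dto\dF\dT\vec P$.
\end{proof}

\subsection{Comparison with the Original Formulation}

We confirm that Theorem~\ref{thm:main} is exactly
\cite[Theorem~6.2]{KWRK24}. The first hypothesis there asks that $\lambda$
be a 2-cell in the lax coslice 2-category of categories under $A$. This
means the equation (C), as is spelled out just after that theorem. The
second hypothesis is written
\[
  R\circ\Sp^A(F,\tau)\circ\Sp^A(T,\sigma)\circ L_N=\dF\circ\dT .
\]
By definition, the four factors on the left act in turn as follows:
\begin{align*}
  \vec P
  &\mapsto\bigl(\{\vec k\mid\vec k\text{ is an $a$-test of }\vec P\}\bigr)_{a}
   \mapsto\bigl(\{\sigma_a\circ T\vec k\}\bigr)_{a}
   \mapsto\bigl(\{\tau_a\circ F(\sigma_a\circ T\vec k)\}\bigr)_{a}\\
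  &\mapsto\textstyle\bigsqcap_{a,\vec k}
    \bigl(\tau_a\circ F(\sigma_a\circ T\vec k)\bigr)^*\bO_a .
\end{align*}
So the equation on objects is (A). On morphisms both sides lie above $FT$,
and faithfulness leaves nothing more to require. This translation only
substitutes definitions and uses no property of $L_N$, $R$ or $\Sp^A$.

The original proof needs, in addition,
\begin{itemize}
\item the fibration of sets of predicates, obtained by change of base;
\item the adjunction $L\dashv R$ and the resulting factorization of the
  liftings;
\item the 2-functoriality of $\Sp^A$ \cite[Theorem~4.5]{KWRK24};
\item a comparison of $\dF^N$ with the codensity lifting of $F^N$ along
  $p^N$.
\end{itemize}
None of these occurs in the proof above, which uses only
\eqref{eq:init}--\eqref{eq:testT} and one naturality square.

\subsection{An Exact Criterion}\label{sec:exact}

Condition (C) served only to recognize a certain map as a test. Asking for
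this directly gives a condition that is also necessary, and that concerns
a single object for each $a$.

\begin{proposition}\label{prop:exact}
Assume \textup{(A)}. Then $\sigma$ lifts $\lambda$ if and only if, for
every $a\in A$, the map
$\theta_a=\tau_a\circ F\sigma_a\circ\lambda_{\vec\Omega_a}$ is an $a$-test
of $\dT\dF\vec\bO_a$.
\end{proposition}

\begin{proof}
Suppose that each $\theta_a$ is such a test. By naturality, the map to be
checked in the proof of Theorem~\ref{thm:main} is
$\theta_a\circ TF\vec k$. It is an $a$-test of $\dT\dF\vec P$ because
$TF\vec k\colon\dT\dF\vec P\dto\dT\dF\vec\bO_a$.

Conversely, the identity is an $a$-test of $\bO_a$. By~\eqref{eq:testT}
and~\eqref{eq:testF}, $\tau_a\circ F\sigma_a$ is therefore an $a$-test of
$\dF\dT\vec\bO_a$. If $\sigma$ lifts $\lambda$, precompose it with
$\lambda_{\vec\Omega_a}\colon\dT\dF\vec\bO_a\dto\dF\dT\vec\bO_a$.
\end{proof}

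\section{Examples}

In both examples $\BB$ is the category of sets and $T$ is the binary
product.

\subsection{Deterministic Automata with Relabeling}\label{sec:aut}

\paragraph{Codensity bisimulation data}
Take the fibration of equivalence relations, the functor
$FX=2\times X^\Sigma$, and $A=\Sigma\uplus\{\epsilon\}$. Every $\bO_a$ is
the set $2$ with equality. Put $\tau_\epsilon(t,\rho)=t$ and
$\tau_a(t,\rho)=\rho(a)$ for $a\in\Sigma$.

\paragraph{Composition operation}
Fix a map $h\colon\Sigma\to\Sigma$ other than the identity, and let the
first automaton read its input through $h$:
\[
  \lambda\bigl((t_1,\rho_1),(t_2,\rho_2)\bigr)
  =\bigl(t_1\wedge t_2,\ a\mapsto(\rho_1(h(a)),\rho_2(a))\bigr).
\]

\paragraph{Modality for $\times$}
Every $\sigma_a$ is conjunction.

\begin{proposition}
Condition \textup{(C)} fails, but $\sigma$ lifts $\lambda$.
\end{proposition}

\begin{proof}
Setting $h(\epsilon)=\epsilon$, we have
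$\theta_a={\wedge}\circ(\tau_{h(a)}\times\tau_a)$. This differs from
${\wedge}\circ(\tau_a\times\tau_a)$ when $h(a)\ne a$, so (C) fails. The
objects $\bO_a$ all coincide, so $\tau_{h(a)}$ and $\tau_a$ are both
$a$-tests of $\dF\bO_a$. By~\eqref{eq:testT}, $\theta_a$ meets the
criterion of Proposition~\ref{prop:exact}.

It remains to check (A). A test of $P$ is a function constant on
$P$-classes, and the indicator functions of classes separate inequivalent
points. Hence $\dF\dT\vec P$ relates $(t,\rho)$ and $(t',\rho')$ exactly
when $t=t'$ and $\dT\vec P$ relates $\rho(a)$ and $\rho'(a)$ for every
$a\in\Sigma$. The meet in (A) says the same. Its terms for $\epsilon$ say
$t=t'$. Its terms for $a\in\Sigma$ say that all maps
${\wedge}\circ(k_1\times k_2)$ agree on $\rho(a)$ and $\rho'(a)$, and
these maps define $\dT\vec P$.
\end{proof}

\subsection{Products of Probability Distributions}\label{sec:prob}

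\paragraph{Codensity bisimulation data}
Take the fibration of $[0,1]$-valued pseudometrics, where meets are
pointwise suprema. There is one truth-value object, the Euclidean interval
$[0,1]$. Let $F$ be the distribution functor and $\tau$ the expectation,
so that $\dF$ is the Kantorovich lifting.

\paragraph{Modality for $\times$}
Let $\sigma(r,s)=1-(1-r)(1-s)$. Kori et al.\ use this modality for the
parallel composition of Markov decision processes, and leave open whether
it satisfies (A) \cite[Section~7.3]{KWRK24}.

\begin{proposition}
For these data, condition \textup{(A)} fails.
\end{proposition}

\begin{proof}
Let $d$ be the discrete metric on $\{0,1\}$, so that every function into
$[0,1]$ is a test of $d$. The test $\sigma\circ(d(x,-)\times d(y,-))$ is
$0$ at $(x,y)$ and $1$ elsewhere, so $\dT(d,d)$ is discrete too. Let $\mu$
be uniform on $\{(0,0),(1,1)\}$ and $\nu$ uniform on $\{(0,1),(1,0)\}$.
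The indicator function of the diagonal shows that
$\dF\dT(d,d)(\mu,\nu)=1$.

For any tests $k_1,k_2$ of $d$, however, the expectations of
$\sigma\circ(k_1\times k_2)$ under $\mu$ and $\nu$ differ by
\[
  \tfrac12\,|k_1(0)-k_1(1)|\,|k_2(0)-k_2(1)|\le\tfrac12 .
\]
So the right-hand side of (A) is at most $\tfrac12$ at $(\mu,\nu)$.
\end{proof}

Theorem~\ref{thm:main} therefore cannot replace the separate argument that
Kori et al.\ give for distributions.

\section{Conclusion}

The lifting theorem for distributive laws between codensity liftings
follows from the universal property of meets and the naturality of the
law. Checking one test at a time also separates the roles of the two
hypotheses. Commutation is a convenient way to verify a necessary
condition at the truth-value objects, and approximation extends that
condition to all objects. A replacement for approximation that also covers
products of distributions would be a useful next step.

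\end{document}
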